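\documentclass[aps,prr]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Negative Temperature without an Energy Ceiling:\\ Lifetime and Thermodynamics of the Discrete Nonlinear Schr\"odinger Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a macroscopic system stay at negative absolute temperature if its energy density has no upper bound? In the discrete nonlinear Schr\"odinger lattice, the standard example, negative temperatures disappear from equilibrium in the thermodynamic limit. The evidence for their persistence in time has come from simulations and from stochastic substitutes of the dynamics. Here we prove that they persist under the true Hamiltonian flow, in any dimension $d$. Homogeneous states at large negative temperature $T$ fill a strip above the infinite-temperature line whose width does not shrink with the size. In a lattice of given size they survive for times $\exp(\lambda|T|+c\sqrt{|T|})$, where $\lambda$ is explicit and the second term is a dynamical gain over the Kramers estimate. Uniformly in the size, their local properties are stationary up to times $\exp[\lambda|T|/(d+1)]$. Throughout this period a local thermometer reads $T$, and the fluctuation-dissipation relation holds with the same negative $T$. The method also proves that a breather of norm $X$ in a background at positive temperature lives at least $\exp(cX^{2/3})$.
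\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary remarks and outline}

The classical examples of negative absolute temperature rest on a restriction of the available states. Onsager's vortices move in a bounded phase space~\cite{onsager}, and Ramsey's spins have a highest level~\cite{ramsey}. Baldovin, Iubini, Livi and Vulpiani~\cite{review} have shown in detail that such systems obey ordinary statistical mechanics, including thermometry and response theory.

One model is left in a weaker position by their analysis. The discrete nonlinear Schr\"odinger (DNLS) lattice has no Gibbs measure at inverse temperature $\beta<0$. In Ref.~\cite{review} its negative temperatures are either a finite-size effect or a long transient seen in simulations. The origin of the freezing of its tall localized excitations, or breathers, is listed there as an open problem.

We prove that negative-temperature thermometry and response theory extend to this lattice, at every size and for exponentially long times. The rest of this Section introduces the model and states the results, and Section~\ref{sec:earlier} compares them with earlier work. Section~\ref{sec:static} treats the static properties of the states and Section~\ref{sec:slow} their lifetime. Thermometry and response are the subject of Section~\ref{sec:fdr}, while Section~\ref{sec:breather} deals with breathers at $\beta\ge0$.

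\subsection{The model}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and $N=L^d$ sites. We write $|j|$ for the distance from the origin in the maximum norm, $Q_\ell=\{j:|j|\le\ell\}$, and $k\sim j$ for nearest neighbours. Each site carries an amplitude $z_j=\sqrt{x_j}\,e^{i\theta_j}$, and $S_j=\sum_{k\sim j}z_k$. For $J>0$ the equation of motion is
\begin{equation}\label{dnls}
\dot z_j=i\,(2x_jz_j+JS_j).
\end{equation}
It conserves the energy and the norm,
\begin{equation}
H=\sum_j\Big(x_j^2+\tfrac12e_j\Big),\qquad A=\sum_jx_j,\qquad e_j=2J\,{\rm Re}(\bar z_jS_j).
\end{equation}
The pairs $(x_j,\theta_j)$ are canonical, and
\begin{equation}\label{xdot}
\dot x_j=-\partial_{\theta_j}H=-2J\,{\rm Im}(\bar z_jS_j),\qquad \partial^2_{\theta_j}H=-e_j .
\end{equation}
In terms of the densities $a=A/N$ and $h=H/N$, infinite temperature is the line $h=2a^2$~\cite{rasmussen}.

Take $\beta=1/T=-b<0$ and $m>0$. The weight $e^{bH-mA}$ is not integrable. Its on-site part is $e^{-U(x)}$, where
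\begin{equation}\label{U}
U(x)=mx-bx^2=\Delta-b(R-x)^2,\qquad R=\frac{m|T|}{2},\qquad \Delta=\frac{m^2|T|}{4}.
\end{equation}
Thus $U$ has a barrier of height $\Delta$ at $x=R$. As in Ref.~\cite{IP}, we keep only the configurations below the barrier:
\begin{equation}\label{nu}
\nu(dz)=Z^{-1}e^{bH-mA}\,\mathbf 1_\Omega(z)\,dz,\qquad \Omega=\{z:\ x_j<R\ \text{for all }j\}.
\end{equation}
The cutoff enters only the initial condition. The evolution is always the unmodified equation~\eqref{dnls}.

Averages over initial data drawn from $\nu$ are written $\av{\cdot}$, and $\av F_t=\av{F(z(t))}$. A \emph{local observable} is a bounded Lipschitz function of the amplitudes on a fixed finite set of sites. Positive constants $C,c$, and those implied by $O(\cdot)$, may depend on $d,J,m$ and on the observable, uniformly for $m$ in compact subsets of $(0,\infty)$. They never depend on $L$, on $b$ or on time. We assume $b\le b_0(d,J,m)$, so that $R$ is large.

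\subsection{Main results}

Let $\tau$ be the first time at which some $x_j$ reaches $R$.

\begin{theorem}[Lifetime]\label{T1}
There is $c_1>0$ such that the following holds for all $L$ and all $t\ge0$.

(a) The probability of reaching the barrier satisfies
\begin{equation}\label{finite}
\nu(\tau\le t)\le CN\,e^{-\Delta}\big(1+t\,e^{-c_1\sqrt R}\big).
\end{equation}
The total variation distance between $\nu$ and the law of $z(t)$ obeys the same bound.

(b) Every local observable satisfies $|\av F_t-\av F|\le C\varepsilon(t)$, where
\begin{equation}\label{eps}
\varepsilon(t)=R^{d+1}(1+t)^d\big(1+t\,e^{-c_1\sqrt R}\big)e^{-\Delta}.
\end{equation}
In particular $\varepsilon(t)\le Ce^{-c\sqrt{|T|}}$ for all $t\le \exp\big[m^2|T|/(4d+4)\big]$.
\end{theorem}

Part (b) does not contain $N$. It therefore applies also when the lattice is so large that the barrier is crossed somewhere almost at once.

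To test the temperature we use two probes. The first is a local thermometer. Fix a smooth, compactly supported function $g\ge0$, not identically zero, of the norms at the origin and its neighbours, and set
\begin{equation}\label{thermo}
\beta_t=-\frac{\av{g\,e_0}_t}{\av{g\,\dot x_0^2}_t}.
\end{equation}
The second is an impulsive potential $\alpha\,\delta(s-t_w)\,x_0$ added to $H$ after a waiting time $t_w$. Its effect is the kick $z_0\to e^{i\alpha}z_0$. Let $r_\alpha(t_w,t)$ be the mean of a local observable $F$ at time $t$ after the kick.

\begin{theorem}[Thermodynamics]\label{T2}
(a) The mean densities of $\nu$ satisfy
\begin{equation}\label{caloric}
a=\frac1m+O(b),\qquad h-2a^2=b\,(4a^4+2dJ^2a^2)+O(b^2).
\end{equation}
For each $a>0$ there is $\delta_0>0$, independent of $L$, such that every point $(a,2a^2+\delta)$ with $0<\delta<\delta_0$ is realized by a state~\eqref{nu}. Its barrier is $\Delta=(a^2+dJ^2/2)/\delta+O(1)$.

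(b) If $\varepsilon(t)\le c$, then $|\beta_t-\beta|\le C\varepsilon(t)$.

(c) For $|\alpha|\le1$ and $t_w,t\ge0$,
\begin{equation}\label{fdr}
r_\alpha(t_w,t)-r_0(t_w,t)=-\alpha\beta\,\big\langle F(z(t_w+t))\,\dot x_0(t_w)\big\rangle+O\Big(b\alpha^2+\sqrt{\varepsilon(t_w+t)}\Big).
\end{equation}
\end{theorem}

For example, take the chain with $d=J=1$ at distance $\delta$ above the infinite-temperature line. Whatever its length, it keeps its negative temperature at least until $t=\exp[(2a^2+1)/(4\delta)]$.

The last result concerns a single breather in an ordinary Gibbs state $\nu_\beta\propto e^{-\beta H-mA}dz$, with either $\beta>0$ and $m\in\mathbb R$, or $\beta=0$ and $m>0$. Here the constants may also depend on $\beta$.

\begin{theorem}[Frozen breathers]\label{T3}
Let $\gamma=2/3$ if $\beta>0$ and $\gamma=1/2$ if $\beta=0$. There are $c,X_0>0$ such that, for all $L$ and all $X\ge X_0$,
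\begin{equation}
\nu_\beta\Big(\sup_{0\le s\le \exp(cX^\gamma)}|x_0(s)-x_0(0)|>1\ \Big|\ X\le x_0(0)\le X+1\Big)\le e^{-cX^\gamma}.
\end{equation}
\end{theorem}

\section{Earlier approaches}\label{sec:earlier}

\subsection{Negative temperature in the DNLS lattice}

Rasmussen \emph{et al.}~\cite{rasmussen} identified the region $h>2a^2$. Rumpf~\cite{rumpf} argued that equilibrium there consists of a breather on a background at infinite temperature, and Chatterjee~\cite{chatterjee} proved such a condensation in the absence of hopping. For the same simplified model, Gradenigo \emph{et al.}~\cite{GILM} found homogeneous equilibrium states at negative temperature in a strip of width $N^{-1/3}$, which closes in the thermodynamic limit. Simulations of the full chain nevertheless show very long-lived states with $\beta<0$~\cite{NJP}.

The work closest to ours is that of Iubini and Politi~\cite{IP}. They introduced the truncated ensemble and the barrier~\eqref{U}, and obtained a lifetime $e^{\Delta}$ from Kramers' formula for an effective Langevin equation. For the DNLS chain they argued for a larger exponent, supported by simulations of seven sites coupled to a reservoir. Giusfredi \emph{et al.}~\cite{MF} included the hopping in a mean-field approximation. The ensemble and the value of $\Delta$ are therefore not new. What we add is a proof for the Hamiltonian flow with hopping, a dynamical gain over $e^\Delta$, and control of the state, its temperature and its response in the thermodynamic limit.

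Arezzo and Scardicchio~\cite{AS} recently proved that Brownian motion on the microcanonical surface of the model without hopping equilibrates in a time $e^{\Theta(\sqrt N)}$. Their bottleneck is the displacement of a condensate that has already formed, and they leave the transfer to Hamiltonian dynamics open.

The freezing of breathers was discovered numerically in Ref.~\cite{ICOPP}. There and in Ref.~\cite{PPI} it was attributed to an adiabatic invariant, which was computed at low orders. We know of no earlier rigorous bound like Theorem~\ref{T3}.

\subsection{Origin of the methods}

Describing a metastable state by a restricted ensemble and bounding its escape rate goes back to Penrose and Lebowitz~\cite{PL}. Bottleneck estimates have been combined with light cones for quantum lattices by Yin, Surace and Lucas~\cite{YSL,YL}. Propagation bounds for classical oscillators originate in Ref.~\cite{MPPT}; see Ref.~\cite{vuoksenmaa} for the DNLS equation. In our case no invariant measure is available to control the amplitudes, so we need a bound in which only one of the two solutions compared is bounded.

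The adiabatic invariant is built by Neishtadt's one-frequency averaging~\cite{neishtadt}. Related normal forms were used for breathers at finite total energy~\cite{bambusi}, and for weakly coupled lattices in thermal states~\cite{CM,DRH}. Here neither the coupling nor the background is small.

\section{Homogeneous states at $\beta<0$}\label{sec:static}

We first show that the hopping changes local probabilities only by bounded factors. The caloric curve then follows from an integration by parts.

\subsection{Local probabilities}

\begin{lemma}\label{L1}
For $D\subset\Lambda$, the conditional density under $\nu$ of $(z_j)_{j\in D}$, given all other amplitudes, lies between $C^{-|D|}$ and $C^{|D|}$ times $\prod_{j\in D}e^{-U(x_j)}\mathbf 1(x_j<R)$.
\end{lemma}

\begin{proof}
On $\Omega$ each bond contributes at most $2bJR=Jm$ in modulus to $bH$, and at most $2d|D|$ bonds touch $D$. Moreover $mx/2\le U(x)\le mx$ on $[0,R]$, so that $c\le\int_0^Re^{-U}dx\le C$.
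\end{proof}

All moments of the $z_j$ are therefore bounded uniformly in $L$ and $b$. Since $U\ge\Delta-9b$ on $[R-3,R]$, we also have, for $k\ne j$ and $K\ge1$,
\begin{equation}\label{tails}
\nu(x_j\ge R-3)\le Ce^{-\Delta},\qquad \nu(x_j\ge R-3,\ x_k\ge K-1)\le Ce^{-\Delta-mK/2}.
\end{equation}

\subsection{The caloric curve}

We now prove Theorem~\ref{T2}(a). Let $P$ be a fixed polynomial in the amplitudes and their conjugates, and integrate by parts in $\bar z_j$ on the disc $x_j<R$. By Lemma~\ref{L1} the boundary term is at most a power of $R$ times $e^{-\Delta}$, which is $O(b^2)$. Hence
\begin{equation}\label{ibp}
m\av{z_jP}=\av{\partial P/\partial\bar z_j}+b\,\av{(2x_jz_j+JS_j)P}+O(b^2).
\end{equation}
Up to $O(b)$, this identity and its conjugate are Wick's recursion for independent complex Gaussians with $\av{x_j}=1/m$. By induction on the degree, every moment equals its Gaussian value up to $O(b)$.

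Insert these values in the term proportional to $b$. The choices $j=0$ and $P=\bar z_0$, $x_0\bar z_0$, $\bar z_k$ with $k\sim0$ give, up to $O(b^2)$,
\begin{equation}
ma=1+\frac{4b}{m^2},\qquad m\av{x_0^2}=2a+\frac{12b}{m^3},\qquad m\av{z_0\bar z_k}=\frac{bJ}{m}.
\end{equation}
Since $h=\av{x_0^2}+J\av{\bar z_0S_0}$, we obtain
\begin{equation}
h-2a^2=2a\Big(\frac1m-a\Big)+\frac{12b}{m^4}+\frac{2dJ^2b}{m^2}+O(b^2)=b\Big(\frac4{m^4}+\frac{2dJ^2}{m^2}\Big)+O(b^2),
\end{equation}
which is Eq.~\eqref{caloric}.

Now fix target values $a_*$ and $\delta$, and consider the rectangle $1/(2a_*)\le m\le2/a_*$, $\delta/C\le b\le C\delta$. For $C$ large and then $\delta$ small, the continuous function $a-a_*$ has opposite signs on the two sides of constant $m$. Likewise $h-2a^2-\delta$ has opposite signs on the two sides of constant $b$. By the Poincar\'e--Miranda theorem they have a common zero. Substituting Eq.~\eqref{caloric} into $\Delta=m^2/(4b)$ gives the stated barrier. \qed

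\section{Slow relaxation}\label{sec:slow}

Two mechanisms protect the state $\nu$. A site is rarely found near the barrier, and once there it rotates too fast to exchange norm with its neighbours. We estimate these effects separately, combine them, and then remove the dependence on $N$.

\subsection{Entropic effects}

\begin{lemma}\label{L2}
Let $\Phi_s$ be a smooth flow that preserves Lebesgue measure and a weight $w\ge0$. Let $O$ be an open set with exit time $\tau_O$, and let $\psi\ge0$ be a $C^1$ function with derivative $\dot\psi$ along the flow. The set of $z\in O$ such that $\psi(\Phi_sz)\ge1$ for some $0\le s\le\min(t,\tau_O)$ has $w\,dz$-measure at most
\begin{equation}
\int_O\big(\psi+t|\dot\psi|\big)\,w\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The indicator of this set is at most $\psi(z)+\int_0^t\mathbf 1(s<\tau_O)\,|\dot\psi(\Phi_sz)|\,ds$. For each $s$, the map $\Phi_s$ sends $\{s<\tau_O\}$ injectively into $O$ and preserves $w\,dz$. Integration over $z$ gives the claim.
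\end{proof}

Our test functions will be built from a fixed $C^1$ ramp $\varphi$, with $\varphi=0$ on $(-\infty,-1]$, $\varphi=1$ on $[0,\infty)$ and $0\le\varphi'\le2$. On $\Omega$ one has $|\dot x_j|\le4dJR$. The choice $\psi=\sum_j\varphi(x_j-R)$, together with Eq.~\eqref{tails}, already gives $\nu(\tau\le t)\le CN(1+Rt)e^{-\Delta}$. This is a bound of Kramers type. To improve it we must use the equations of motion in more detail.

\subsection{Dynamical effects}

A site of norm $X$ rotates with frequency $2X$, while a background with norms below $K$ has frequencies of order $K$. Averaging can be carried to an order proportional to $X/K$, and each order involves one more shell of neighbours.

\begin{lemma}\label{L3}
There are $C_0,c_0>0$, depending only on $d$ and $J$, with the following property. Let
\begin{equation}
X^{1/3}\le K\le c_0X,\qquad n=\lfloor c_0X/K\rfloor,\qquad 0\le t\le 2^n/X .
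\end{equation}
Suppose that $z(s)$ satisfies Eq.~\eqref{dnls} at the sites of $Q_{n+1}$ for $0\le s\le t$, that $|x_0(0)-X|\le2$, and that $x_k(s)\le K$ for $k\in Q_{n+1}\setminus\{0\}$ and $0\le s\le t$. Then
\begin{equation}
|x_0(t)-x_0(0)|\le C_0\sqrt{K/X}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We shall take $c_0\le1/72$, which forces $8<K\le X/72$.

\emph{Domains and norms.} Write $(x,\theta)=(x_0,\theta_0)$. For $k\neq0$, regard $u_k=z_k$ and $v_k=\bar z_k$ as independent complex variables. For $\rho\le4$ let $D_\rho$ be the complex domain
\[
|x-X|<\rho K,\qquad |{\rm Im}\,\theta|<\rho,\qquad |u_k|,|v_k|<\rho\sqrt K .
\]
Measure tangent vectors by
\[
|\xi|=\max\Big\{|\xi^x|/K,\ |\xi^\theta|,\ \max_k|\xi^{u_k}|/\sqrt K,\ \max_k|\xi^{v_k}|/\sqrt K\Big\}.
\]
For a holomorphic function $f$, periodic in $\theta$, let $Y_f$ be its Hamiltonian vector field and $\|f\|_\rho=\sup_{D_\rho}|Y_f|$. A ball of radius $\sigma$ about a point of $D_{\rho-\sigma}$ lies in $D_\rho$. Cauchy's estimate therefore costs a factor $1/\sigma$, whatever the number of sites.

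Up to a constant, $H=\omega x+P_0+f_0$ with $\omega=2X$. Here $P_0$ is $(x-X)^2$ plus all the terms not involving site $0$, and
\[
f_0=J\sqrt x\sum_{k\sim0}\big(e^{i\theta}v_k+e^{-i\theta}u_k\big).
\]
Differentiation gives a constant $C_1(d,J)\ge1$ such that
\begin{equation}
\|P_0\|_4\le M:=C_1K,\qquad \|f_0\|_4\le\kappa:=C_1\sqrt{X/K}\le M .
\end{equation}
The last inequality uses $X\le K^3$. Set $C_0=5C_1$ and $c_0=\min\{1/(72C_1),C_0^{-2}\}$, so that $n\le X/(72M)$.

\emph{Composition with a flow.} Suppose $\|\chi\|_\rho\le\eta\le\sigma/2$, and let $\phi^s$ be the flow of $\chi$, with $|s|\le1$. On $D_{\rho-\sigma}$ it moves points by at most $\eta$. On $D_{\rho-2\sigma}$, Cauchy's estimate gives $\|D\phi^s-1\|\le\eta/\sigma$, and hence $\|(D\phi^s)^{-1}-1\|\le2\eta/\sigma$. On the same domain $|Y_f\circ\phi^s-Y_f|\le\eta\|f\|_\rho/\sigma$. Since $Y_{f\circ\phi^s}=(D\phi^s)^{-1}Y_f\circ\phi^s$, we find
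\begin{equation}\label{comp}
\|f\circ\phi^s-f\|_{\rho-2\sigma}\le\frac{3\eta}{\sigma}\|f\|_\rho .
\end{equation}

\emph{Iteration.} Put $\sigma=1/(2n)$ and $\rho_r=4-r/n$. Suppose that after $r<n$ steps the Hamiltonian is $\omega x+P_r+f_r$ on $D_{\rho_r}$, where $P_r$ does not depend on $\theta$ and
\begin{equation}\label{ind}
\|f_r\|_{\rho_r}\le2^{-r}\kappa,\qquad \|P_r\|_{\rho_r}\le M+2\kappa(1-2^{-r})\le3M .
\end{equation}
Let $f_r^{\rm av}$ be the average of $f_r$ over $\theta$, and define
\[
\chi_r=\frac1{2\pi\omega}\int_0^{2\pi}(s-\pi)\,f_r(\theta+s)\,ds .
\]
Then $\omega\,\partial_\theta\chi_r=f_r-f_r^{\rm av}$ and $\|\chi_r\|_{\rho_r}\le\eta_r:=2^{-r}\kappa/X\le\sigma/36$. Composing the Hamiltonian with the time-one flow $\phi_r=\phi_r^1$ of $\chi_r$ gives $\omega x+P_{r+1}+f_{r+1}$, where $P_{r+1}=P_r+f_r^{\rm av}$ and
\[
f_{r+1}=(P_r+f_r)\circ\phi_r-(P_r+f_r)-\int_0^1\big[(f_r-f_r^{\rm av})\circ\phi_r^s-(f_r-f_r^{\rm av})\big]\,ds .
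\]
By Eq.~\eqref{comp},
\[
\|f_{r+1}\|_{\rho_{r+1}}\le\frac{3\eta_r}\sigma\big(\|P_r\|_{\rho_r}+3\|f_r\|_{\rho_r}\big)\le\frac{36Mn}{X}\,2^{-r}\kappa\le2^{-r-1}\kappa .
\]
Thus Eq.~\eqref{ind} holds up to $r=n$.

\emph{The adiabatic invariant.} Let $\Psi=\phi_0\circ\dots\circ\phi_{n-1}$. The total displacement is at most $\sum_r\eta_r\le2\kappa/X\le1/36$, so $\Psi^{-1}$ is defined on $D_2$ and maps it into $D_3$. In the new coordinates $\dot x=-\partial_\theta f_n$. The function $I=x\circ\Psi^{-1}$ therefore satisfies, on $D_2$,
\begin{equation}\label{AI}
|I-x|\le2C_1\sqrt{K/X},\qquad |Y_HI|\le C_1\sqrt{KX}\;2^{-n}.
\end{equation}

\emph{Locality.} By induction, $f_r$, $\chi_r$ and $P_r-P_0$ depend only on the sites of $Q_{r+1}$. Indeed $\phi_r$ moves only these sites, and $P_0$ couples nearest neighbours. Hence $I$ depends only on $Q_n$, and $Y_HI$ only on $Q_{n+1}$. Equation~\eqref{AI} thus holds whenever the variables of $Q_{n+1}$ obey the bounds defining $D_2$, whatever the other variables are.

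Along the given trajectory this is the case as long as $|x_0-X|\le K$. During that time Eq.~\eqref{AI} gives $|x_0(s)-x_0(0)|\le5C_1\sqrt{K/X}\le1$. Since $K>3$, the condition $|x_0-X|\le K$ persists up to time $t$ by continuity.
\end{proof}

\subsection{Escape from the homogeneous state}

Put $\mu=m/b=2R$, so that the weight of $\nu$ is $e^{b(H-\mu A)}$. The Hamiltonian $H-\mu A$ generates Eq.~\eqref{dnls} in a frame rotating with frequency $\mu$. A global change of phase commutes with the flow and with the kick, and it preserves $\nu$ and the $x_j$. We may therefore compute all the quantities in Theorems~\ref{T1} and~\ref{T2} in this frame.

For a cube $B=Q_\ell$, possibly the whole of $\Lambda$, define the auxiliary flow $\Phi^B_s$ by
\begin{equation}\label{aux}
\dot y_j=i(2|y_j|^2-\mu)y_j+iJ\sum_{k\sim j}y_k\quad(j\in B),\qquad \dot y_j=0\quad(j\notin B).
\end{equation}
It is global, because $d|y_j|/ds\le J\sum_{k\sim j}|y_k|$. It is Hamiltonian in the variables of $B$, and so it preserves Lebesgue measure and $H-\mu A$. This is the reason for freezing the exterior in the rotating frame: the weight of $\nu$ is conserved although norm flows through the boundary of $B$.

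Let $\tau_B$ be the exit time from $\Omega$ under $\Phi^B$. Conservation of the weight has the following consequence.
\begin{itemize}
\item[(P)] If $G\subset\{\tau_B>t\}$, then $\Phi^B_t$ maps the restriction of $\nu$ to $G$ onto the restriction of $\nu$ to $\Phi^B_tG\subset\Omega$.
\end{itemize}
In particular, for every bounded measurable $F$,
\begin{equation}\label{TV}
|\av{F\circ\Phi^B_t}-\av F|\le2\|F\|_\infty\,\nu(\tau_B\le t).
\end{equation}

We apply Lemma~\ref{L3} with $X=R$, $K=\sqrt R$ and $n=\lfloor c_0\sqrt R\rfloor$. Let $\partial B$ be the set of $j\in B$ such that $j+Q_{n+1}\not\subset B$.

\begin{lemma}\label{L4}
There is $c_1>0$ such that, for all $t\ge0$,
\begin{equation}
\nu(\tau_B\le t)\le Ce^{-\Delta}\Big[|B|\big(1+te^{-c_1\sqrt R}\big)+|\partial B|\,(1+Rt)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Choose $c_1$ so small that, for large $R$, the time $t_0=e^{c_1\sqrt R}$ satisfies $t_0\le2^n/R$ and $n^dRt_0\,e^{-mK/2}\le1$. Define
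\[
\psi_1=\sum_{j\in\partial B}\varphi(x_j-R),\qquad
\psi_2=\sum_{j\in B\setminus\partial B}\ \sum_{0<|k-j|\le n+1}\varphi(x_j-R+2)\,\varphi(x_k-K).
\]
Suppose that $\tau_B\le t\le t_0$, and let $j$ be a site that reaches $R$ at time $\tau_B$. We claim that either $x_j(0)\ge R-2$, or one of $\psi_1,\psi_2$ reaches $1$ by time $\tau_B$.

If $j\in\partial B$, then $\psi_1$ does so. Suppose instead that $j\notin\partial B$ and $x_j(0)<R-2$, and let $s_1$ be the last time before $\tau_B$ at which $x_j=R-2$. If $\psi_2<1$ on $[s_1,\tau_B]$, all the other sites of $j+Q_{n+1}$ stay below $K$ on this interval. Since $e^{i\mu s}y(s)$ solves Eq.~\eqref{dnls} on $j+Q_{n+1}$, Lemma~\ref{L3} shows that $x_j$ changes by at most $1$. But it changes by $2$, which proves the claim.

Lemma~\ref{L2}, Eq.~\eqref{tails} and $|\dot x_j|\le4dJR$ now give
\[
\nu(\tau_B\le t)\le Ce^{-\Delta}\Big[|B|+|\partial B|(1+Rt)+|B|\,n^d(1+Rt)e^{-mK/2}\Big].
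\]
The last term is at most $2|B|$, and the lemma follows for $t\le t_0$. For longer times, property (P) gives
\[
\nu\big(qt_0<\tau_B\le(q+1)t_0\big)\le\nu(\tau_B\le t_0)
\]
for every integer $q\ge0$. It remains to sum over at most $2t/t_0$ such intervals.
\end{proof}

For $B=\Lambda$ the set $\partial B$ is empty and $\tau_B=\tau$. Lemma~\ref{L4} and property (P) then prove Theorem~\ref{T1}(a).

\subsection{The thermodynamic limit}

In a very large lattice some sites do cross the barrier, and we have no useful bound on their later height. We show that their influence still travels at a speed of order $R$ at most.

\begin{lemma}\label{L5}
Let $B=Q_\ell$. Let $z(s)$ be the true solution in the rotating frame and $y(s)$ the solution of Eq.~\eqref{aux}, with the same initial condition. If $y(s)\in\Omega$ for $0\le s\le t$, then
\begin{equation}\label{cone}
|z_j(t)-y_j(t)|\le C\sqrt R\;e^{|j|+13Rt-\ell}\qquad\text{for all }j.
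\end{equation}
The same holds if a kick is applied to both solutions at an intermediate time.
\end{lemma}

\begin{proof}
Put $\varrho=\sqrt R$, $\delta_j=|z_j-y_j|$ and
\begin{equation}
V_j=\max\{\delta_j,\ 2(|z_j|-2\varrho)\}.
\end{equation}
The second entry takes over at large amplitudes, where it is insensitive to the fast rotation of $z_j$. The function $V_j$ is Lipschitz in time and vanishes initially. At almost every time its derivative is that of an entry attaining the maximum.

Suppose that the first entry attains it. Then $2|z_j|-4\varrho\le|z_j|+\varrho$, so $|z_j|\le5\varrho$. For $j\in B$,
\[
\frac{d}{ds}(z_j-y_j)=i(2|z_j|^2-\mu)(z_j-y_j)+2i(|z_j|^2-|y_j|^2)y_j+iJ\sum_{k\sim j}(z_k-y_k).
\]
The first term does not change the modulus, and hence $\dot\delta_j\le12R\,\delta_j+J\sum_{k\sim j}\delta_k$. For $j\notin B$ we have instead $\dot\delta_j\le|\dot z_j|\le CR^{3/2}+J\sum_{k\sim j}\delta_k$.

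Suppose that the second entry attains it. Then $|z_j|\ge2\varrho$, so $V_j\ge\delta_j\ge\varrho$. Therefore
\[
\dot V_j\le2J\sum_{k\sim j}|z_k|\le2J\sum_{k\sim j}(V_k+\varrho)\le2J\sum_{k\sim j}V_k+4dJ\,V_j .
\]

In all cases we obtain the linear inequality
\[
\dot V_j\le(12R+4dJ)V_j+2J\sum_{k\sim j}V_k+CR^{3/2}\,\mathbf 1(j\notin B).
\]
For large $R$, the function $W=\max_je^{-|j|}V_j$ thus satisfies $\dot W\le13RW+CR^{3/2}e^{-\ell}$ almost everywhere. Gronwall's lemma gives Eq.~\eqref{cone}. A common kick leaves every $V_j$ unchanged.
\end{proof}

We can now prove Theorem~\ref{T1}(b). Choose
\begin{equation}\label{ell}
\ell=\lceil13Rt+2\Delta\rceil\le CR(1+t).
\end{equation}
Then $|B|\le C\ell^d$ and $|\partial B|\le C\sqrt R\,\ell^{d-1}$, so Lemma~\ref{L4} gives $\nu(\tau_B\le t)\le C\varepsilon(t)$. On the event $\{\tau_B>t\}$, Lemma~\ref{L5} gives $|F(z(t))-F(y(t))|\le Ce^{-\Delta}$. Together with Eq.~\eqref{TV}, these two bounds yield $|\av F_t-\av F|\le C\varepsilon(t)$. \qed

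\section{Thermometry and response}\label{sec:fdr}

It remains to check that the parameter $\beta$ is what a measurement would return, also in a sample that has aged for a long time.

\subsection{Measuring the temperature}

Formula~\eqref{thermo} is a local version of Rugh's dynamical temperature~\cite{rugh,jepps} that involves only the phase $\theta_0$. Neither $g$, nor $A$, nor the cutoff depends on this phase. Integrating by parts, with no boundary term, we get $\av{g\,\partial^2_{\theta_0}H}=\beta\av{g\,(\partial_{\theta_0}H)^2}$. By Eq.~\eqref{xdot} this reads
\begin{equation}\label{rughid}
-\av{g\,e_0}=\beta\,\av{g\,\dot x_0^2}.
\end{equation}
The lower bound in Lemma~\ref{L1} gives $\av{g\dot x_0^2}\ge c$. Both $ge_0$ and $g\dot x_0^2$ are local observables, so Theorem~\ref{T1}(b) implies Theorem~\ref{T2}(b). \qed

Identity~\eqref{rughid} also holds in every Gibbs state with $\beta\ge0$. In such states, and in their mixtures, the mean of $ge_0$ is not positive. By contrast $\av{ge_0}_t\ge cb-C\varepsilon(t)$, which stays positive up to $t=e^{\Delta/(d+1)}$. Until then the lattice is locally distinguishable from every equilibrium state at positive or infinite temperature.

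\subsection{The fluctuation-dissipation relation}

We prove Theorem~\ref{T2}(c), which is Kubo's formula~\cite{kubo} for the aged state. The kick preserves $\Omega$, $A$ and Lebesgue measure. By Eq.~\eqref{xdot}, it transforms $\nu$ into the measure with relative density
\begin{equation}\label{dens}
p_\alpha=\exp\big\{\beta\,[(1-\cos\alpha)\,e_0-\sin\alpha\;\dot x_0]\big\}.
\end{equation}
On $\Omega$ we have $b|e_0|,\,b|\dot x_0|\le2dJm$, so $p_\alpha\le C$. Expanding in $\alpha$ and using the bounded moments of $\nu$,
\begin{equation}\label{age0}
r_\alpha(0,t)-r_0(0,t)=-\alpha\beta\,\av{F(z(t))\,\dot x_0(0)}+O(b\alpha^2).
\end{equation}
We must show that the response and the correlation hardly depend on $t_w$.

The correlation involves the unbounded function $\dot x_0$, so we first control its second moment. Translation invariance and the conservation laws give $\av{x_0}_s=a$ and $\av{x_0^2}_s\le h+2dJa$ at all times. Hence $\av{\dot x_0^2}_s\le C$. All terms of Eq.~\eqref{fdr} are therefore bounded, and we may assume that $\varepsilon:=\varepsilon(t_w+t)\le1$. Choose $B$ by Eq.~\eqref{ell} for the total time $t_w+t$.

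\emph{The response.} Run $\Phi^B$ for time $t_w$, apply the kick, and run $\Phi^B$ for time $t$. By (P) and $p_\alpha\le C$, this orbit leaves $\Omega$ with probability at most
\[
\nu(\tau_B\le t_w)+C\,\nu(\tau_B\le t)\le C\varepsilon .
\]
Otherwise Lemma~\ref{L5} applies. So $r_\alpha(t_w,t)$ is within $C\varepsilon$ of $\av{F_\alpha\circ\Phi^B_{t_w}}$, where $F_\alpha$ is $F\circ\Phi_t^B$ evaluated after the kick. Similarly, $r_\alpha(0,t)$ is within $C\varepsilon$ of $\av{F_\alpha}$. Equation~\eqref{TV} then gives $|r_\alpha(t_w,t)-r_\alpha(0,t)|\le C\varepsilon$.

\emph{The correlation.} Let $G=\{\tau_B>t_w+t\}$ and $\mathcal C=(F\circ\Phi^B_t)\,\dot x_0$. On $G$, Lemma~\ref{L5} shows that $F(z(t_w+t))\,\dot x_0(t_w)$ differs from $\mathcal C\circ\Phi^B_{t_w}$ by at most $CRe^{-\Delta}\le C\varepsilon$. The complement of $G$ contributes at most $C\sqrt\varepsilon$ to the correlation, by the Cauchy--Schwarz inequality. By (P) and the same inequality, $\int_G\mathcal C\circ\Phi^B_{t_w}\,d\nu$ is within $C\sqrt\varepsilon$ of $\av{\mathcal C}$.

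The same argument applies at age zero. The two correlations thus differ by $O(\sqrt\varepsilon)$, and Eq.~\eqref{age0} becomes Eq.~\eqref{fdr}. \qed

\section{Breathers at $\beta\ge0$}\label{sec:breather}

By Lemma~\ref{L3}, a breather can lose norm on the time scale $2^n/X$ only after a nearby site has reached $K$. Raising $K$ makes this event rarer but lowers the order $n$. Theorem~\ref{T3} comes from balancing the two effects.

\subsection{The background}

Let $\nu'$ be the Gibbs measure of the lattice with site $0$ removed, and $\av\cdot'$ its average. With $p(x)=e^{-\beta x^2-mx}$,
\begin{equation}\label{split}
d\nu_\beta\propto p(x_0)\,e^{-\beta e_0}\,dx_0\,d\theta_0\,d\nu' .
\end{equation}
For $\beta=0$ the measure $\nu'$ is a product, and $\nu'(x_k\ge K-1)=e^{-m(K-1)}$.

For $\beta>0$ we use the usual one-site argument for unbounded spins; compare Ref.~\cite{KKP}. Condition on all sites except $k$. By Jensen's inequality in the phase, the normalization is at least its value without hopping. Young's inequality gives
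\[
2\beta J|z_k||S_k|\le\frac\beta4x_k^2+\frac\beta{8d}\sum_{l\sim k}x_l^2+C .
\]
The conditional mean of $e^{\beta x_k^2/2}$ is therefore at most $C\exp\big(\frac\beta{8d}\sum_{l\sim k}x_l^2\big)$. By H\"older's inequality, the finite number $\mathcal M=\max_k\av{e^{\beta x_k^2/2}}'$ obeys $\mathcal M\le C\sqrt{\mathcal M}$. Hence $\mathcal M\le C$ uniformly in $L$.

For $x_0\le X+2$, Young's inequality also gives $3\beta|e_0|\le CX^{2/3}+\frac\beta{4d}\sum_{l\sim0}x_l^2$. Consequently, for large $X$,
\begin{equation}\label{bg}
\nu'(x_k\ge K-1)\le Ce^{-\beta(K-1)^2/2},\qquad \av{e^{-3\beta e_0}}'\le e^{CX^{2/3}} .
\end{equation}

\subsection{The lifetime}

Take $K=\Gamma X^{1/3}$ if $\beta>0$, with $\Gamma\ge1$ to be fixed, and $K=\sqrt X$ if $\beta=0$. In both cases $n=\lfloor c_0X/K\rfloor$ is of order $X^\gamma$. For large $X$ we have $\zeta:=2C_0\sqrt{K/X}\le1$. Set
\[
E=\{X\le x_0\le X+1\},\qquad O=\{X-\zeta<x_0<X+1+\zeta\},\qquad \psi=\sum_{0<|k|\le n+1}\varphi(x_k-K).
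\]
Let $t\le2^n/X$, and consider an orbit starting in $E$ along which $x_0$ changes by more than $1$ before time $t$. By Lemma~\ref{L3}, $\psi$ must reach $1$ by time $t$, and the orbit stays in $O$ until it first does so. By Lemma~\ref{L2}, the conditional probability of such orbits is at most
\begin{equation}\label{ratio}
\frac1{\nu_\beta(E)}\int_O\big(\psi+t|\dot\psi|\big)\,d\nu_\beta .
\end{equation}

We evaluate this ratio with Eq.~\eqref{split}. In the denominator, the average of $e^{-\beta e_0}$ over $\theta_0$ is at least $1$. For large $X$ the function $p$ decreases on $[X-1,\infty)$, and so
\[
\frac{\int_{X-\zeta}^{X+1+\zeta}p\,dx}{\int_X^{X+1}p\,dx}\le\frac{3\,p(X-\zeta)}{X^{-1}\,p(X+1/X)}\le CXe^{2\beta X\zeta}.
\]
In the numerator we have, on $O$,
\[
\psi+t|\dot\psi|\le C(1+t)X\sum_{0<|k|\le n+1}\mathbf 1(x_k\ge K-1)\Big(1+\sum_{l\sim k,\ l\ne0}|z_l|\Big).
\]
Apply H\"older's inequality, with three equal exponents, to $e^{-\beta e_0}$, the indicator and the last bracket.

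For $\beta>0$ we have $X\zeta=2C_0\sqrt\Gamma X^{2/3}$. By Eq.~\eqref{bg}, the ratio~\eqref{ratio} is at most
\[
CX^{d+2}(1+t)\exp\Big[\Big(C+4\beta C_0\sqrt\Gamma-\frac{\beta\Gamma^2}{12}\Big)X^{2/3}\Big],
\]
with $C$ independent of $\Gamma$. Fix $\Gamma$ so that the bracket multiplying $X^{2/3}$ is below $-1$. For $\beta=0$ the ratio is at most $CX^{d+2}(1+t)e^{-m\sqrt X/3}$. In both cases, the choice $t=e^{cX^\gamma}$ with $c$ small proves Theorem~\ref{T3}. \qed

\section{Conclusions}

We have shown that the DNLS lattice, evolving under its own Hamiltonian, sustains homogeneous states at negative temperature in the thermodynamic limit for times exponentially long in $|T|$. These states have a caloric curve, a locally measurable temperature and a fluctuation-dissipation relation, all governed by the same $\beta<0$. On such time scales, this part of the picture drawn in Ref.~\cite{review} does not require a bounded energy density. We have also constructed the adiabatic invariant of a breather to an order that grows with its norm, and derived from it a lifetime in a thermal background of any size.

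All our lifetimes are lower bounds, for the initial ensembles specified above and for large $|T|$ or $X$. The factor $1/(d+1)$ in the thermodynamic limit allows for a single breather disturbing its whole light cone, and we do not know whether it can be removed. The simulations of Refs.~\cite{ICOPP,IP} are fitted by a freezing factor exponential in the breather norm, whereas we prove a stretched exponential. Which form is asymptotically correct remains open, as does Fourier transport through these states.

\end{document}
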